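\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\tv}{\mathbb{T}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the quantitative Tverberg theorem over discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Loera, La Haye, Rolnick and Sober\'on proved that any $\h_S(k)(m-1)kd+k$ points of a discrete set $S\subseteq\R^d$ can be split into $m$ parts whose convex hulls share $k$ points of $S$. Here $\h_S(k)$ is the quantitative Helly number of $S$. We give a short proof of this bound from hyperplane separation and the ordinary Carath\'eodory theorem. The proof uses no colorful or quantitative Carath\'eodory theorem, and it treats all values of $k$ at once.
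\end{abstract}

\section{Introduction}

Sixty years after its publication, Tverberg's theorem is still the model for partition results in convex geometry.

\begin{theoremp}[Tverberg 1966 \cite{Tverberg}]
Every set of at least $(m-1)(d+1)+1$ points in $\R^d$ has a partition into $m$ parts whose convex hulls intersect.
\end{theoremp}

For two parts this goes back to Radon \cite{Radon}. The survey \cite{BS} describes its many proofs and variants.

The variant considered here takes place in a \emph{discrete} set $S\subseteq\R^d$, meaning that bounded subsets of $S$ are finite. The given points belong to $S$, and the convex hulls must share a prescribed number of points of $S$. For the integer lattice, the theorem of De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS} has the following consequence.

\begin{corollary}[The lattice case]\label{cor:lattice}
Let $h=(2^d-2)\lceil 2k/3\rceil+2$. Every set of $h(m-1)kd+k$ points of $\Z^d$ has a partition into $m$ parts whose convex hulls share at least $k$ points of $\Z^d$.
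\end{corollary}

Earlier work on a single common lattice point includes \cite{Eckhoff,Jamison,Onn}. The general statement compares two parameters of $S$. Throughout, $d$, $m$ and $k$ are positive integers.

\begin{definition}
The \emph{quantitative Tverberg number} $\tv_S(m,k)$ is the least positive integer $n$ such that every $n$-element subset of $S$ has a partition into $m$ parts whose convex hulls share at least $k$ points of $S$.
\end{definition}

\begin{definition}
The \emph{quantitative Helly number} $\h_S(k)$ is the least positive integer $h$ such that the following holds for every finite family of convex sets in $\R^d$: if every subfamily with at most $h$ members shares at least $k$ points of $S$, then so does the whole family.
\end{definition}

Either number is $\infty$ when no integer qualifies. Our purpose is to give a simpler proof of the main theorem of \cite{DLRS}.

\begin{theorem}[De Loera, La Haye, Rolnick, Sober\'on]\label{thm:main}
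If $S\subseteq\R^d$ is discrete and $\h_S(k)$ is finite, then
\[
\tv_S(m,k)\le \h_S(k)(m-1)kd+k .
\]
\end{theorem}

The original proof uses the Helly number to find a set $P$ of $k$ points lying deep inside the given set. It then removes, one after another, parts whose convex hulls contain $P$. We keep this plan. The difficulty is to show that each removal costs at most $kd$, although Carath\'eodory's theorem may spend $k(d+1)$ points on a part. For $k\ge2$, this is done in \cite{DLRS} by shrinking each part to $kd$ points. That requires a colorful quantitative Carath\'eodory lemma, which is derived from B\'ar\'any's very colorful Carath\'eodory theorem \cite{Barany}. For $k=1$ the parts cannot be shrunk that far, and a second argument is needed.

Our observation is that the parts need not be shrunk at all. To decide whether a convex hull contains $P$, it is enough to look at the half-spaces that touch $P$ from outside. Such a half-space cannot contain a simplex that has a point of $P$ in its interior. So it contains at most $d$ vertices of each simplex supplied by Carath\'eodory's theorem, and at most $kd$ points of each part. This removes B\'ar\'any's theorem, the lemma built on it, and the division into cases.

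For a single point, the count of $d$ vertices per simplex is known. It is the case $k=1$ in \cite{DLRS}, and it also appears in Rolnick and Sober\'on \cite{RS} and in De Loera, Hogan, Meunier and Mustafa \cite{DHMM}. What we add is the choice of half-space, which makes that count valid for all the points of $P$ simultaneously. Cho, Holmsen, Jung and Liu \cite{CHJL} instead combine a deep point with $\varepsilon$-nets. Their method works in abstract convexity spaces, but it concerns one common point and gives bounds up to a constant factor.

The proof of Theorem \ref{thm:main} consists of Lemmas \ref{lem:helly} and \ref{lem:peel}. The same two lemmas also give a bound in which $\h_S(k)$ is not multiplied by $k$. Let $v_S(k)$ be the largest number of vertices of a polytope that has its vertices in $S$ and contains fewer than $k$ points of $S$. We allow the empty polytope, so $0\le v_S(k)\le k-1$.

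\begin{theorem}[An additive bound]\label{thm:additive}
If $S\subseteq\R^d$ is discrete and $\h_S(k)$ is finite, then
\[
\tv_S(m,k)\le \h_S(k)(m-1)d+m(d+1)\,v_S(k)+k .
\]
\end{theorem}

\begin{corollary}[Growth in $k$ over the lattice]\label{cor:growth}
For fixed $d,m\ge2$, we have $\tv_{\Z^d}(m,k)=k+\Theta\bigl(k^{(d-1)/(d+1)}\bigr)$ as $k\to\infty$.
\end{corollary}

These two statements appear to be new. They are proved in Section \ref{sec:additive} and play no part in the proof of Theorem \ref{thm:main}.

\section{Discrete quantitative Helly numbers}\label{sec:helly}

Doignon \cite{Doignon} showed that $\h_{\Z^d}(1)=2^d$. Later work is phrased in terms of a number $c(d,j)$, defined for $j\ge0$. It is the least $t$ such that every finite family of convex sets in $\R^d$ with exactly $j$ common lattice points has a subfamily of at most $t$ members with exactly $j$ common lattice points. Directly from the definitions,
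\begin{equation}\label{eq:hc}
\h_{\Z^d}(k)\le\max_{0\le j<k}c(d,j).
\end{equation}
Aliev, Bassett, De Loera and Louveaux \cite{ABDL} proved that $c(d,j)\le(2^d-2)\lceil 2(j+1)/3\rceil+2$. Thus Corollary \ref{cor:lattice} follows from Theorem \ref{thm:main}.

The Helly number enters our proof only through the next lemma. This is the usual argument for Rado's centerpoint theorem \cite{Rado}, and it is also the first step in \cite{DLRS}.

\begin{definition}
Let $A,P\subset\R^d$ be finite and let $r\ge0$ be an integer. We call $P$ \emph{$r$-stable} in $A$ if $P\subseteq\conv(A\setminus X)$ for every $X\subseteq A$ with $|X|\le r$.
\end{definition}

\begin{lemma}\label{lem:helly}
If $A\subseteq S$ is finite and $|A|\ge\h_S(k)\,r+k$, then some $k$-element set $P\subseteq S$ is $r$-stable in $A$.
\end{lemma}

\begin{proof}
Consider the finitely many sets $\conv(A\setminus X)$ with $X\subseteq A$ and $|X|\le r$. Each misses at most $r$ points of $A$, so any $\h_S(k)$ or fewer of them share at least $k$ points of $A\subseteq S$. By the definition of $\h_S(k)$, all of them share $k$ points of $S$.
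\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We recall the classical theorem that we need.

\begin{theoremp}[Carath\'eodory 1907 \cite{Caratheodory}]
If $B\subseteq\R^d$ and $p\in\conv B$, then $p\in\conv T$ for some affinely independent set $T\subseteq B$.
\end{theoremp}

After discarding the points of $T$ that have coefficient zero, either $|T|\le d$, or $|T|=d+1$ and $p$ lies in the interior of $\conv T$. We call such a set $T$ a \emph{simplex for $p$}.

\begin{lemma}\label{lem:peel}
Let $A,P\subset\R^d$ be finite, with $|P|=k\ge1$. If $P$ is $(m-1)kd$-stable in $A$, then $A$ has a partition into $m$ parts whose convex hulls all contain $P$.
\end{lemma}

\begin{proof}
We build the parts in $m$ rounds. In each round, let $B$ be the set of points of $A$ not used in earlier rounds. For each $p\in P$ choose a simplex for $p$ in $B$, and take the union of these $k$ simplices, which may overlap, as the new part. At the end, add any unused points to the first part. We only have to check that $P\subseteq\conv B$ at the start of every round.

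Suppose this fails in some round. Separating a point of $P$ from $\conv B$ gives a nonzero linear functional $f$ with
\[
f(b)<c:=\max_{p\in P}f(p)\qquad\text{for all } b\in B
\]
(if $B$ is empty, any nonzero $f$ will do). The set $X=\{a\in A: f(a)\ge c\}$ is disjoint from $B$, so it is covered by the at most $(m-1)k$ simplices chosen in earlier rounds. Each of these has at most $d$ points in $X$. Indeed, if a simplex $T$ for $p\in P$ has $d+1$ points, then $p$ is interior to $\conv T$, so some $t\in T$ satisfies $f(t)<f(p)\le c$.

Hence $|X|\le(m-1)kd$, and stability gives $P\subseteq\conv(A\setminus X)$. This is impossible, because $f<c$ on $\conv(A\setminus X)$ while $f=c$ at some point of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ consist of $\h_S(k)(m-1)kd+k$ points of $S$. Lemma \ref{lem:helly} with $r=(m-1)kd$ gives a set $P$ of $k$ points of $S$, and Lemma \ref{lem:peel} gives a partition of $A$ into $m$ parts whose convex hulls contain $P$.
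\end{proof}

Discreteness was never used. The proof therefore also covers the extension to arbitrary $S\subseteq\R^d$ that is noted in \cite{DLRS} for $k=1$.

\section{Proof of Theorem \ref{thm:additive}}\label{sec:additive}

The idea is to acquire the common points one at a time.

\begin{proof}[Proof of Theorem \ref{thm:additive}]
Write $v=v_S(k)$, and let $A$ consist of $\h_S(k)(m-1)d+m(d+1)v+k$ points of $S$. Choose a partition $A_1,\dots,A_m$ of $A$ for which
\[
Q=S\cap\conv A_1\cap\dots\cap\conv A_m
\]
has the largest size, and suppose that $|Q|<k$. Since $S\cap\conv Q=Q$, the polytope $\conv Q$ has at most $v$ vertices. Applying Carath\'eodory's theorem to each vertex, we find sets $A_i'\subseteq A_i$ with $|A_i'|\le(d+1)v$ and $Q\subseteq\conv A_i'$.

The set $B=A\setminus\bigcup_i A_i'$ has at least $\h_S(k)(m-1)d+k$ points. By Lemma \ref{lem:helly}, some $k$-element subset of $S$ is $(m-1)d$-stable in $B$. It contains a point $p\notin Q$. Lemma \ref{lem:peel}, applied to the one-point set $\{p\}$, partitions $B$ into sets $B_1,\dots,B_m$ whose convex hulls contain $p$. The sets $A_i'\cup B_i$ now partition $A$, and their convex hulls all contain $Q\cup\{p\}$. This contradicts the choice of $Q$.
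\end{proof}

For the lattice we combine this with the following result.

\begin{theoremp}[Averkov et al.\ \cite{AGHPW}]
For $j\ge0$, the number $j+c(d,j)$ is the largest number of lattice points in a polytope with vertices in $\Z^d$ that has at most $j$ lattice points other than its vertices. For fixed $d$, we have $c(d,j)=\Theta\bigl(j^{(d-1)/(d+1)}\bigr)$ as $j\to\infty$.
\end{theoremp}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
By the theorem just quoted, a lattice polytope with exactly $j$ non-vertex lattice points has at most $c(d,j)$ vertices. So $v_{\Z^d}(k)\le\max_{j<k}c(d,j)$. Together with \eqref{eq:hc} and Theorem \ref{thm:additive}, this gives the upper bound.

For the lower bound, take a lattice polytope $K$ with $k-1+c(d,k-1)$ lattice points, at most $k-1$ of which are not vertices. Partition any subset of $K\cap\Z^d$ into $m\ge2$ parts. A vertex of $K$ lies in the convex hull of a part only if it belongs to that part, so the convex hulls share at most $k-1$ lattice points. Hence $\tv_{\Z^d}(m,k)\ge k+c(d,k-1)$.
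\end{proof}

\section{Future directions}

The factor $k$ that multiplies $\h_S(k)$ in Theorem \ref{thm:main} comes from using a separate simplex for each common point. Theorem \ref{thm:additive} replaces it with an additive term, and we do not know whether that term is necessary.

\begin{question}
Is $\tv_S(m,k)\le\h_S(k)(m-1)d+k$ for every discrete set $S\subseteq\R^d$?
\end{question}

For $k=1$ this is Theorem \ref{thm:main}. Even there the factor $d$ is not always needed: $\tv_S(m,1)\le\h_S(1)(m-1)+1$ for discrete $S\subseteq\R^2$ and $m\ge3$ \cite{DHMM}. It would be interesting to know how far this factor can be reduced in higher dimensions.

\end{document}
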